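# The noise dimension needed to realise a Le Jan–Watanabe connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-degenerate stochastic differential equation on a closed $n$-manifold, driven by $m$ Brownian motions, determines a metric and a metric connection. Fix the metric and let $n\ge4$. The connections that arise form a nowhere dense set if $m<(n^2+1)/2$. We prove that they contain an open dense set if $m\ge (n^2+5)/2$. We also prove that every metric connection arises with $m=n^2/2+O(n)$, on every closed manifold. Both results extend to degenerate equations of constant rank.

## 1. Introduction

Throughout, $M$ is a closed $n$-manifold, all data are smooth, and function spaces carry the $C^\infty$ topology. Consider
$$dx_t=X(x_t)\circ dB_t+V(x_t)\,dt, \tag{1}$$
where $B$ is a Brownian motion on $\mathbb R^m$ and $X$ maps $M\times\mathbb R^m$ onto a subbundle $E\subset TM$ of rank $k$. Then $E$ inherits a metric for which the adjoint $Y=X^T:E\to\mathbb R^m$ is isometric.

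For $E=TM$, Elworthy, Le Jan and Li [ELL1, Theorem 1.1] proved that there is a unique connection such that, at each $x$, the covariant derivative of $X(\cdot)e$ vanishes whenever $e\perp\ker X(x)$. This is the Le Jan–Watanabe connection. It is metric, and is given by
$$\nabla^Ys=Y^T\,d(Ys). \tag{2}$$
The constant rank case is in [ELL2]. The theorem is now usually stated with a converse: every metric connection arises "for some $X$ and some number $m$" [EL, Proposition 2.1]. We determine, almost exactly, how large $m$ must be.

Formula (2) makes sense for any Euclidean vector bundle $E\to M$ of rank $k$. Let $\mathcal C$ be its space of metric connections, let $\mathcal Y_m$ be the space of fibrewise linear isometries $Y:E\to\mathbb R^m$, and put
$$\mathcal R_m=\{\nabla^Y:Y\in\mathcal Y_m\}\subset\mathcal C,\qquad m_*=k+\tfrac12(n-1)(k-1).$$

### Previous results

* Narasimhan and Ramanan [NR] proved that $\mathcal R_m=\mathcal C$ for some $m$ of order $n^2k^3$. Schlafly [S1, S2] studied the required dimension further, including necessary conditions for the local problem.
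* Gromov [G, §2.2.6] obtained $m=nk+O(n+k)$ for arbitrary bundles. For $k=n$ this is $n^2+O(n)$.
* D'Ambra [D] obtained $m\ge k(n+3)/2$ for trivial bundles over stably parallelizable manifolds. For $k=n$ this is $(n^2+3n)/2$.

The last two bounds are the best I know. I quote them from memory, for comparison only; no proof below uses them.

### Results

**Theorem A.** Let $n\ge4$ and $2\le k\le n$.

1. If $m<m_*$, the connections in $\mathcal R_m$ satisfy a common non-trivial polynomial differential equation, and $\mathcal R_m$ is nowhere dense in $\mathcal C$.
2. If $m\ge m_*+2n/k$, then $\mathcal R_m$ contains an open dense subset of $\mathcal C$.

**Theorem B.** Let $n,k\ge2$. If $m\ge k\lceil n/2\rceil+k+4n-1$, then $\mathcal R_m=\mathcal C$.

Theorem A(1) is the classical parameter count (compare [S2]), included to show sharpness. The new results are Theorem A(2) and Theorem B. Neither has a topological hypothesis on the closed manifold or the bundle.

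**Corollary.** Let $n\ge4$, and let $\mathcal L=\frac12\Delta_g+(\text{a vector field})$ be an elliptic diffusion operator on $M$. Consider the Le Jan–Watanabe connections of the equations (1) that have generator $\mathcal L$ and $m$ driving Brownian motions. Among all $g$-metric connections, these

* form a nowhere dense set if $m<(n^2+1)/2$;
* contain an open dense set if $m\ge(n^2+5)/2$;
* are all the connections if $m\ge n\lceil n/2\rceil+5n-1$.

To deduce this, take $E=TM$ and $X=Y^T$. The operator $\mathcal L-\frac12\sum_i(Xe_i)^2$ is a vector field, and we use it as the drift $V$.

So only two values of $m$ are left undecided for generic connections, whereas the bounds quoted above leave gaps that grow with $n$. The number of noises needed to realise every connection is $(\frac12+o(1))n^2$ on every closed manifold, asymptotically half of Gromov's bound. In D'Ambra's special case, her bound for every connection has a smaller linear term than Theorem B. I do not prove that $n^2/2+O(1)$ noises suffice for every connection.

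**Method.** The usual approach requires the linearised equation to be solvable algebraically, which needs $m-k\ge n(k-1)/2$. For Theorem A we require this only along hyperplanes of $TM$. That is enough for an oscillatory approximation in $C^\infty$ (§5), and it makes the linearisation underdetermined elliptic (§6). Adding one oscillation at a time is Nash's idea [N]. The notion of regularity used below comes from Gromov and D'Ambra.

## 2. Preliminaries

For matrices of the same size put
$$\omega(\xi,\zeta)=\xi^T\zeta-\zeta^T\xi,\qquad \langle\xi,\zeta\rangle=\operatorname{tr}\xi^T\zeta.$$
For skew $b$,
$$\langle\omega(\xi,\zeta),b\rangle=-2\langle\xi,\zeta b\rangle. \tag{3}$$

For any $\nabla\in\mathcal C$ we have $\nabla^Y=\nabla+Y^T\nabla Y$. Let $N=(\operatorname{Im}Y)^\perp$, a bundle of rank $r=m-k$, and let $\Pi=I-YY^T$ be the projection onto it. The second fundamental form
$$\alpha=\Pi\,\nabla Y\in\Omega^1(\operatorname{Hom}(E,N))$$
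does not depend on $\nabla$. If $\nabla=\nabla^Y$, then $\nabla Y=\alpha$.

A chart of $\mathcal Y_m$ at $Y$ is
$$Z(\xi,a)=(Y\sigma+\xi)e^a,\qquad \sigma=(I-\xi^T\xi)^{1/2}, \tag{4}$$
where $\xi$ and $a$ are small sections of $\operatorname{Hom}(E,N)$ and $\mathfrak{so}(E)$. Differentiating $Y^T\xi=0$ gives $Y^T\nabla\xi=-\alpha^T\xi$. Hence the derivative of $Y\mapsto\nabla^Y$ in the direction $\xi+Ya$ is
$$\omega(\xi,\alpha)+\nabla^Ya. \tag{5}$$

We use Thom's jet transversality theorem, standard elliptic theory, and the Nash–Moser theorem in the following form.

**(NM)** [H, Theorem III.1.1.3] Let $\Psi$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. If $D\Psi$ has a smooth tame family of right inverses, then the image of $\Psi$ contains a neighbourhood of each of its points.

Spaces of smooth sections over closed manifolds are tame, and nonlinear differential operators are smooth tame maps. The solution of an invertible linear elliptic equation is a smooth tame function of the coefficients and the right-hand side [H, §§II.1–II.3].

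## 3. Proof of Theorem A(1)

We may assume $m\ge k$. In a chart and an orthonormal frame, $Y$ is a map into the Stiefel manifold and the connection form is $Y^TdY$. The Stiefel manifold has dimension $rk+\binom k2$, and $m<m_*$ says exactly that $rk+\binom k2<n\binom k2$. So for large $s$,
$$\Big(rk+\binom k2\Big)\binom{n+s+1}{n}<n\binom k2\binom{n+s}{n}.$$

The left side is the dimension of the space of $(s+1)$-jets of $Y$ at a point. The right side is the dimension of the space of $s$-jets of connection forms. The map $j^{s+1}Y\mapsto j^s(Y^TdY)$ is polynomial, so its image lies in the zero set of a non-zero polynomial $Q$. The connections whose $s$-jet at a given point satisfies $Q=0$ form a closed nowhere dense set containing $\mathcal R_m$. ∎

## 4. General position

Let $\alpha=(\alpha_1,\dots,\alpha_h)$ be a tuple of $r\times k$ matrices. Let $K(\alpha)$ be the kernel of the linear map
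$$\xi\longmapsto(\omega(\xi,\alpha_1),\dots,\omega(\xi,\alpha_h))\in\mathfrak{so}(k)^h.$$
Call $\alpha$ **regular** if this map is onto. By (3), this means that
$$\textstyle\sum_i\alpha_ib_i=0\ \text{ with all } b_i\in\mathfrak{so}(k)\quad\Longrightarrow\quad b_1=\dots=b_h=0. \tag{6}$$
In particular, regularity is preserved when rows are added to the matrices.

Call $\alpha$ **good** if it is regular and the elements $\omega(\xi,\xi')$, with $\xi,\xi'\in K(\alpha)$, span $\mathfrak{so}(k)$.

Both notions are invariant under $GL(h)\times O(r)\times O(k)$. They therefore apply to the restriction of a second fundamental form to a subspace of $T_xM$.

**Lemma 1.** Let $h,k\ge2$. Put $\tau=r-h(k-1)/2$ and
$$\gamma(r)=1+\min\{k\tau,\ 2\tau+(k-2)(h-2)\}.$$
The non-regular tuples form an algebraic set of codimension at least $\gamma(r)$. The tuples that are not good form an algebraic set of codimension at least $\gamma(r-1)$.

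*Proof.* We work over $\mathbb C$, with the same bilinear formulas. This suffices, because ranks do not change under complexification, and the real points of a variety have real dimension at most its complex dimension.

The non-regular tuples are defined by the vanishing of minors. Consider non-zero $b=(b_1,\dots,b_h)\in\mathfrak{so}(k)^h$ whose common kernel has codimension $\rho$, so that $2\le\rho\le k$. Choosing the kernel, and then $h$ skew forms on the quotient, shows that such $b$ form a set of dimension at most $\rho(k-\rho)+h\binom\rho2$. For each such $b$, the equation $\sum\alpha_ib_i=0$ imposes $r\rho$ independent linear conditions on $\alpha$. These are unchanged when $b$ is rescaled. So the corresponding tuples $\alpha$ have codimension at least
$$1+r\rho-\rho(k-\rho)-h\binom\rho2=1+\rho\Big(\tau+(k-\rho)\frac{h-2}2\Big).$$
This is concave in $\rho$, so its minimum is attained at $\rho=2$ or $\rho=k$. That minimum is $\gamma(r)$.

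For the second claim, we may assume $\gamma(r-1)\ge1$. Over the regular tuples the spaces $K(\alpha)$ form an algebraic vector bundle, and goodness is surjectivity of the bundle map $\omega:\Lambda^2K\to\mathfrak{so}(k)$. So the tuples that are not good form a Zariski closed cone $\Sigma$.

By the first claim, there is a linear space $\Lambda$ of dimension $\gamma(r-1)$, consisting of tuples of $(r-1)\times k$ matrices, whose non-zero elements are all regular. Append a zero row to each matrix. The non-zero elements of $\Lambda$ remain regular, and their kernels $K$ now contain every matrix supported in the last row. Two such matrices, with last rows $u^T$ and $v^T$, have $\omega=uv^T-vu^T$. These elements span $\mathfrak{so}(k)$.

Thus $\Lambda\cap\Sigma=\{0\}$. The projective dimension theorem gives $\operatorname{codim}\Sigma\ge\dim\Lambda=\gamma(r-1)$. ∎

Until the end of §6, assume the hypotheses of Theorem A(2). Take $h=n-1$ and $r=m-k$, so that $\tau=m-m_*\ge2n/k\ge 2$. Then
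$$\gamma(r)\ge2n,\qquad \gamma(r-1)\ge n+1,\qquad r\ge n. \tag{7}$$

To check this, note that $k\tau\ge2n$ and that $q=2\tau+(k-2)(n-3)$ is an integer. It has the following lower bounds. In the last case $m_*=17/2$, which forces $\tau\ge5/2$.

| case | $k=2$ | $k=3$ | $k=4<n$ | $k\ge5$ | $k=n=4$ |
|---|---|---|---|---|---|
| $q\ge$ | $2n$ | $7n/3-3$ | $3n-6$ | $3n-5$ | $7$ |

Each bound exceeds $2n-2$, so $q\ge2n-1$. Hence $\gamma(r)\ge2n$, and
$$\gamma(r-1)\ge1+\min\{2n-k,\,2n-3\}\ge n+1.$$
Finally, $r\ge\tau\ge n$ if $k=2$, and $r\ge n-1+\tau$ if $k\ge3$.

Non-injective $m\times k$ matrices have codimension $r+1>n$. So a generic bundle map $E\to\mathbb R^m$ is injective, and its polar part is isometric. Thus $\mathcal Y_m\neq\emptyset$. This argument applies whenever $m\ge n+k$.

Fix a finite atlas of $M$. A *coordinate* is a pair $(U,\theta)$, where $U$ is the domain of one of its charts and $\theta$ is a coordinate function of that chart.

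**Lemma 2.** The maps $Y\in\mathcal Y_m$ with the following two properties are dense.

* (a) $\alpha|_H$ is regular for every $x\in M$ and every hyperplane $H\subset T_xM$.
* (b) For every coordinate $(U,\theta)$, the restriction $\alpha|_{\ker d\theta}$ is good at every point of $U$.

*Proof.* Given $Y(x)$, the 1-jet of $Y$ at $x$ is freely parametrised by $Y^T\nabla Y$ and $\alpha$. Hyperplanes depend on $n-1$ parameters. By Lemma 1 and (7), the jets violating (a) therefore have codimension at least $2n-(n-1)=n+1$. Those violating (b) also have codimension at least $n+1$. These sets are semialgebraic in local trivialisations, so by jet transversality a generic $Y$ avoids them. ∎

## 5. Density

**Proposition 3.** Let $Y$ satisfy (b), let $(U,\theta)$ be a coordinate, and let $c$ be a section of $\mathfrak{so}(E)$ with compact support in $U$. Then $\nabla^Y+d\theta\otimes c$ lies in the closure of $\mathcal R_m$.

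*Proof.* Put $\nabla=\nabla^Y$, $H=\ker d\theta$ and $K=K(\alpha|_H)$. By (b), $K$ is a smooth subbundle of $\operatorname{Hom}(E,N)$ over $U$, and the map $\xi\mapsto\omega(\xi,\alpha|_H)$ has a smooth pointwise right inverse.

Introduce a variable $t\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and the operator
$$D=\nabla+\varepsilon^{-2}d\theta\otimes\partial_t.$$
We use (4) with polynomials in $\varepsilon$,
$$\xi=\varepsilon\xi_1(x,t)+\varepsilon^2\xi_2(x,t)+\cdots,\qquad a=\varepsilon^2a_2(x,t)+\varepsilon^3a_3(x,t)+\cdots.$$
All coefficients will be supported in $S\times\mathbb T$ for one compact set $S\subset U$. The form $\mathcal A=Z^TDZ$ is skew, and direct computation gives
$$\mathcal A=e^{-a}\Big(\omega(\xi,\alpha\sigma)+\tfrac12\omega(\xi,D\xi)+\tfrac12[\sigma-I,D\sigma]\Big)e^a+e^{-a}De^a. \tag{8}$$
The commutator is of fourth order in $\xi$. The form $\mathcal A$ is smooth in $(x,t,\varepsilon)$, including at $\varepsilon=0$, and vanishes for $x\notin S$. Below, $O(\varepsilon^j)$ means $\varepsilon^j$ times a smooth function of $(x,t,\varepsilon)$.

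We claim that for each $j\ge1$ one can choose $\xi$ and $a$ so that
$$\mathcal A=d\theta\otimes c_\varepsilon(x)+\varepsilon^j\,d\theta\otimes w(x,t)+O(\varepsilon^{j+1}). \tag{9}$$
Here $w$ is smooth, and $c_\varepsilon$ is a polynomial in $\varepsilon$, independent of $t$, with $c_0=c$.

*The case $j=1$.* By goodness and a partition of unity, we can write $c$ as a finite sum
$$c=\sum_{\nu\ge1}\frac\nu2\,\omega(p_\nu,q_\nu),$$
where $p_\nu,q_\nu$ are compactly supported sections of $K$. Let $S$ be the union of their supports, and put
$$\xi_1=\sum_\nu(p_\nu\cos\nu t+q_\nu\sin\nu t).$$
The mean of $\frac12\omega(\xi_1,\partial_t\xi_1)$ over $\mathbb T$ is $c$. So there is a periodic $a_2$ of mean zero with
$$\partial_ta_2+\tfrac12\omega(\xi_1,\partial_t\xi_1)=c.$$
Take $\xi=\varepsilon\xi_1$ and $a=\varepsilon^2a_2$. Then (8) gives $\mathcal A=d\theta\otimes c+O(\varepsilon)$. Along $H$ we have $D=\nabla$, so
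$$\mathcal A|_H=\varepsilon\,\omega(\xi_1,\alpha|_H)+O(\varepsilon^2)=O(\varepsilon^2).$$
This proves (9) for $j=1$.

*From $j$ to $j+1$.* By (9), $\mathcal A|_H=\varepsilon^{j+1}R(x,t)+O(\varepsilon^{j+2})$ for some $R$. Use the right inverse to choose $\zeta(x,t)$ with $\omega(\zeta,\alpha|_H)=-R$. Replace $\xi$ by $\xi+\varepsilon^{j+1}\zeta$ and $a$ by $a+\varepsilon^{j+2}a'$, where $a'$ is still to be chosen.

By (8), $\mathcal A|_H$ changes by $\varepsilon^{j+1}\omega(\zeta,\alpha|_H)+O(\varepsilon^{j+2})$, so it becomes $O(\varepsilon^{j+2})$. The full form $\mathcal A$ changes by
$$\varepsilon^jd\theta\otimes(\partial_ta'+w')+O(\varepsilon^{j+1}),\qquad w'=\tfrac12\omega(\xi_1,\partial_t\zeta)+\tfrac12\omega(\zeta,\partial_t\xi_1).$$
The terms quadratic in $\zeta$ belong to the remainder because $2j\ge j+1$.

Choose a periodic $a'$ of mean zero so that $w+w'+\partial_ta'$ is independent of $t$, and add $\varepsilon^j$ times this section to $c_\varepsilon$. Now $\mathcal A-d\theta\otimes c_\varepsilon$ is $O(\varepsilon^{j+1})$, and its restriction to $H$ is $O(\varepsilon^{j+2})$. This is (9) for $j+1$, and the claim follows.

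Finally, fix $s$ and take $j>2s$. For small $\varepsilon>0$, define $Y_\varepsilon\in\mathcal Y_m$ by substituting $t=\theta(x)/\varepsilon^2$ in $Z(\xi,a)$, with $Y_\varepsilon=Y$ outside $S$. By the chain rule,
$$\nabla^{Y_\varepsilon}-\nabla^Y=\mathcal A(x,\theta(x)/\varepsilon^2,\varepsilon).$$
By (9), the $C^s$ distance from this form to $d\theta\otimes c$ is at most a constant times $\varepsilon+\varepsilon^{j-2s}$, which tends to zero. ∎

**Corollary 4.** $\mathcal R_m$ is dense in $\mathcal C$.

*Proof.* The map $Y\mapsto\nabla^Y$ is continuous. By Lemma 2 and Proposition 3, the non-empty closed set $\overline{\mathcal R_m}$ is invariant under translation by each form $d\theta\otimes c$ as above. Every element of $\Omega^1(\mathfrak{so}(E))$ is a finite sum of such forms. ∎

## 6. Openness

Fix a Riemannian metric on $M$. Subscripts $i$ refer to a local orthonormal frame of $TM$. Let $\Delta\ge0$ be a fixed connection Laplacian on $\operatorname{Hom}(E,\mathbb R^m)$.

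For $Y\in\mathcal Y_m$, define $L_Y\xi=\omega(\xi,\alpha)$ on $\operatorname{Hom}(E,\mathbb R^m)$. Then $L_Y\Pi=L_Y$ and $L_Y^*b=-2\sum\alpha_ib_i$. Regard $\nabla^Y$ as a map $\Omega^0(\mathfrak{so}(E))\to\Omega^1(\mathfrak{so}(E))$, and define a formally self-adjoint second order operator on $\Omega^1(\mathfrak{so}(E))$ by
$$P_Y=L_Y(1+\Delta)L_Y^*+\nabla^Y(\nabla^Y)^*.$$
It satisfies
$$(P_Yb,b)_{L^2}=\|L_Y^*b\|_{H^1}^2+\|(\nabla^Y)^*b\|_{L^2}^2. \tag{10}$$

Let $\mathcal U\subset\mathcal Y_m$ be the open dense set where (a) holds. For $Y\in\mathcal U$ the operator $P_Y$ is strongly elliptic. Indeed, its principal symbol at a covector $\eta\ne0$ has quadratic form
$$|\eta|^2|L_Y^*b|^2+|b(\eta^\sharp)|^2.$$
Choose the frame with its last vector parallel to $\eta^\sharp$. If the form vanishes, then $b_n=0$ and $\sum_{i<n}\alpha_ib_i=0$. Hence $b=0$ by (a) and (6).

**Proposition 5.** $P_Y$ is invertible for all $Y$ in an open dense subset $\mathcal U_0$ of $\mathcal U$.

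*Proof.* The function $\dim\ker P_Y$ is upper semicontinuous on $\mathcal U$, which gives openness. In any non-empty open subset of $\mathcal U$, the maps minimising this dimension form an open set. By Lemma 2, one of them satisfies (b). Call it $Y$, and put $\nabla=\nabla^Y$. We show that every $b\in\ker P_Y$ vanishes.

*Step 1: differentiating the kernel.* Let $\zeta$ be a section of $\operatorname{Hom}(E,N)$ and put $Y_s=Z(s\zeta,0)$. For small $s$ the spaces $\ker P_{Y_s}$ have constant dimension, so the orthogonal projections onto them depend smoothly on $s$. Let $b(s)$ be the projection of $b$, and let $\dot b$ be its derivative at $s=0$. Then $\dot b\perp\ker P_Y$.

By (10), $L_{Y_s}^*b(s)=0$ and $(\nabla^{Y_s})^*b(s)=0$. The derivative of the second fundamental form is $\Pi\nabla\zeta-Y\zeta^T\alpha$, and that of the connection is $\omega(\zeta,\alpha)$. Using $\sum\alpha_ib_i=0$, we obtain
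$$\sum_i\alpha_i\dot b_i=-\sum_i(\Pi\nabla_i\zeta)\,b_i,\qquad \nabla^*\dot b=\sum_i[\omega(\zeta,\alpha_i),b_i]. \tag{11}$$
Since $\dot b\perp\ker P_Y$, Gårding's inequality and (10) give
$$\|\dot b\|_{H^1}\le C\big(\|L_Y^*\dot b\|_{H^1}+\|\nabla^*\dot b\|_{L^2}\big), \tag{12}$$
with $C$ independent of $\zeta$.

*Step 2: testing at high frequency.* Fix a coordinate $(U,\theta)$ and compactly supported sections $\xi,\xi'$ of $K=K(\alpha|_{\ker d\theta})$ over $U$. Take
$$\zeta=\lambda^{-1}\xi'\sin\lambda\theta,\qquad \lambda\to\infty.$$
By (11) and (12),
$$\|\nabla^*\dot b\|_{L^2}=O(\lambda^{-1}),\qquad \|\dot b\|_{H^1}=O(\lambda).$$

Pair the first equation of (11) in $L^2$ with $\xi\cos\lambda\theta$. Since $\xi\in K$, we have $\omega(\xi,\alpha)=d\theta\otimes w$ for a compactly supported section $w$. By (3), the left side becomes
$$-\tfrac12\big(\cos(\lambda\theta)\,d\theta\otimes w,\ \dot b\big)=-\frac1{2\lambda}\Big[\big(w\sin\lambda\theta,\ \nabla^*\dot b\big)-\big(\sin(\lambda\theta)\nabla w,\ \dot b\big)\Big].$$
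As $d\theta\neq0$, integration by parts gives $\|\sin(\lambda\theta)\nabla w\|_{H^{-1}}=O(\lambda^{-1})$. So the bracket is bounded, and the left side tends to zero.

Put $\beta=b(\operatorname{grad}\theta)$. The right side becomes
$$-\int\cos^2(\lambda\theta)\,\langle\xi,\xi'\beta\rangle+O(\lambda^{-1})\ \longrightarrow\ \frac14\int\langle\omega(\xi,\xi'),\beta\rangle.$$
The last integral therefore vanishes. Since $\xi$ may be multiplied by any function, $\langle\omega(\xi,\xi'),\beta\rangle=0$ pointwise. Goodness gives $\beta=0$ on $U$. This holds for every coordinate, so $b=0$. ∎

**Proof of Theorem A(2).** For $Y\in\mathcal U_0$ and $W\in\Omega^1(\mathfrak{so}(E))$, put
$$b=P_Y^{-1}W,\qquad \xi=\Pi(1+\Delta)L_Y^*b,\qquad a=(\nabla^Y)^*b.$$
Then $\omega(\xi,\alpha)+\nabla^Ya=W$. By (5), the map $W\mapsto\xi+Ya$ is a right inverse of the derivative of $Y\mapsto\nabla^Y$.

In a chart (4), this family of right inverses is composed of differential operators and the inverse of an elliptic operator, so it is smooth and tame. By (NM), $\nabla^Y$ is an interior point of $\mathcal R_m$ for every $Y\in\mathcal U_0$. These connections are dense in $\mathcal R_m$ by Proposition 5, and hence dense in $\mathcal C$ by Corollary 4. ∎

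## 7. Every connection: proof of Theorem B

Now let $n,k\ge2$, and put $p_0=k\lceil n/2\rceil$ and $p=p_0+3n-1$. It suffices to treat $m=n+k+p$. We first construct a regular solution of a limiting equation, and then perturb it.

Given pairs $(\ell_j,u_j)\in(\mathbb R^n)^*\times\mathbb R^k$ for $1\le j\le p$, form the tuple $(\alpha_1,\dots,\alpha_n)$ in which the $j$-th row of $\alpha_i$ is $\ell_j(e_i)\,u_j^T$.

**Lemma 6.** The data $(\ell_j,u_j)_{j\le p}$ for which this tuple is not regular form an algebraic set of codimension at least $3n$.

*Proof.* First we give a regular example with $p_0$ rows. Let $S=\operatorname{diag}(1,\dots,k)$, and divide the rows into $\lceil n/2\rceil$ blocks of size $k$. Let $\alpha_{2i-1}$ be $I$ and $\alpha_{2i}$ be $S$ in the $i$-th block, and let both be zero in the other blocks. Omit $\alpha_{n+1}$ if $n$ is odd. The rows have the required form.

If $b,b'$ are skew and $b+Sb'=0$, then $Sb'$ is skew. So $b'$ commutes with $S$, and is therefore diagonal. Hence $b'=b=0$. By (6) the example is regular, and so generic data with $p_0$ rows are regular.

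Now work over $\mathbb C$ with $p$ rows. Suppose that the non-regular set has an irreducible component of codimension at most $3n-1$. Choose a transcendence basis of its function field from among the coordinate functions. The omitted coordinates belong to at most $3n-1$ of the pairs $(\ell_j,u_j)$. So the component projects dominantly onto the space of some $p_0$ other pairs. At some point of the component those $p_0$ rows are regular, and then so is the whole tuple. This is a contradiction. ∎

Let $\nabla\in\mathcal C$ be the connection to be realised. Choose $Y_0\in\mathcal Y_{n+k}$. By Whitney's theorem, choose an immersion $\varphi:M\to\mathbb R^d$ with $d=2n-1$. Pull $E$ and $T^*M$ back to the closed manifold $\widetilde M=M\times\mathbb T^d$, which has dimension $3n-1$. On $\widetilde M$, let $\nabla$ differentiate in the $M$ variable, and put
$$\partial=\sum_{l=1}^d d\varphi_l\otimes\partial_{t_l}.$$

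*Step 1: the model solution.* Let $\zeta_0$ be the section of $\operatorname{Hom}(E,\mathbb R^p)$ over $\widetilde M$ with rows $f_j(t)\,u_j(x)^T$. Here each $f_j$ lies in the span of the functions $\sin t_l,\cos t_l$. Each $u_j$ lies in a fixed finite-dimensional space of sections that spans every fibre of $E$.

The rows of $\partial\zeta_0$ are $\partial f_j\otimes u_j^T$. The form $\zeta_0^T\partial\zeta_0=\sum_j f_j\,\partial f_j\otimes u_ju_j^T$ has symmetric values, so
$$\omega(\zeta_0,\partial\zeta_0)=0. \tag{13}$$

Since $\varphi$ is an immersion, the linear map $(f_j,u_j)_j\mapsto(\partial f_j(x,t),u_j(x))_j$ is onto at every point $(x,t)$. We have $3n>\dim\widetilde M$. By Lemma 6 and parametric transversality, we can choose the $f_j$ and $u_j$ so that $\partial\zeta_0$ is regular on $T_xM$ at every point of $\widetilde M$.

*Step 2: the rescaled equation.* Let $\zeta$ and $a$ be sections of $\operatorname{Hom}(E,\mathbb R^p)$ and $\mathfrak{so}(E)$ over $\widetilde M$, and let $\delta$ be a small real number. Put
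$$\sigma=(I-\delta^2\zeta^T\zeta)^{1/2},\qquad Y=\begin{pmatrix}Y_0\sigma\\ \delta\zeta\end{pmatrix}e^{\delta^2a},\qquad D=\partial+\delta^3\nabla.$$
Then $Y^TY=I$. Define $\Phi(\delta,\zeta,a)=\delta^{-2}Y^TDY$, a section of $T^*M\otimes\mathfrak{so}(E)$ over $\widetilde M$. With $A_0=Y_0^T\nabla Y_0$,
$$\Phi=e^{-\delta^2a}\Big(\delta\,\sigma A_0\sigma+\tfrac12\delta^{-2}[\sigma-I,D\sigma]+\tfrac12\omega(\zeta,D\zeta)\Big)e^{\delta^2a}+\delta^{-2}e^{-\delta^2a}De^{\delta^2a}.$$
This first order differential operator extends smoothly to $\delta=0$, where it equals $\frac12\omega(\zeta,\partial\zeta)+\partial a$. By (13), $\Phi(0,\zeta_0,0)=0$.

*Step 3: a right inverse, including at $\delta=0$.* Fix $\delta$, and let $\dot Y$ and $\dot\Phi$ be the variations caused by $(\dot\zeta,\dot a)$. The expression
$$\delta^{-2}Y^T\dot Y=\dot a+\tfrac12\omega(\zeta,\dot\zeta)+O(\delta^2)$$
is pointwise linear in $(\dot\zeta,\dot a)$ and smooth in $\delta$. For small $\delta$, setting it equal to zero determines $\dot a$ as a pointwise linear function of $\dot\zeta$. With this choice $Y^TD\dot Y=-(DY)^T\dot Y$, and so
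$$\dot\Phi=\omega(\delta^{-1}\dot Y,\ \delta^{-1}DY).$$

Both arguments extend smoothly to $\delta=0$, with values $\binom0{\dot\zeta}$ and $\binom0{\partial\zeta}$. The identity holds there by continuity. Thus $\dot\Phi=T\dot\zeta$, where $T$ is a bundle map depending smoothly on $\delta$ and on the 1-jet of $(\zeta,a)$.

At $(0,\zeta_0,0)$ we have $T\dot\zeta=\omega(\dot\zeta,\partial\zeta_0)$, which is onto by Step 1. By compactness, $T$ is onto for all $(\delta,\zeta,a)$ in a neighbourhood of that point. There it has the smooth tame right inverse $T^*(TT^*)^{-1}$.

*Step 4: conclusion.* Let $\Psi(\delta,\zeta,a)=(\delta,\Phi(\delta,\zeta,a))$. Its derivative has a smooth tame right inverse: to reach $(\dot\delta,W)$, apply Step 3 to $W-\dot\delta\,\partial\Phi/\partial\delta$. By (NM), the image of $\Psi$ contains a neighbourhood of $(0,0)$. Hence there are $\delta>0$, $\zeta$ and $a$ with $Y^TDY=0$.

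Put $\widehat Y(x)=Y(x,\varphi(x)/\delta^3)$. Then $\widehat Y\in\mathcal Y_m$, and by the chain rule
$$\widehat Y^T\nabla\widehat Y=\delta^{-3}\,(Y^TDY)(x,\varphi(x)/\delta^3)=0.$$
Therefore $\nabla^{\widehat Y}=\nabla$. ∎
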